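\documentclass{amsart}
\usepackage[top=60pt,bottom=60pt,left=76pt,right=76pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\set}[2]{\{#1\colon #2\}}
\newcommand{\rk}[1]{\lVert #1\rVert}
\newcommand{\res}{{\restriction}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\dom}{\operatorname{dom}}

\title{The number of Polish topologies on a semigroup}
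\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study which cardinals occur as the number of Polish semigroup topologies on a semigroup. Bardyla and Elliott asked whether these are precisely $0$, $1$, $\aleph_0$, $2^{\aleph_0}$, and $2^{2^{\aleph_0}}$. We answer this in the negative by showing, in ZFC, that every natural number occurs, and so do $\aleph_1$ and $2^{\aleph_1}$. We also show that it is consistent that no further value occurs, with arbitrarily wide gaps between the four uncountable values. The examples rest on a transfer theorem: the poset of compatible Polish topologies on any algebra with countably many operations is isomorphic to the poset of Polish semigroup topologies on a monoid.
\end{abstract}

\maketitle

\section{Introduction}

A topology on a semigroup $S$ is a \textit{semigroup topology} if it makes the multiplication $S\times S\to S$ continuous, and it is \textit{Polish} if it is separable and completely metrizable. We denote by $\PT(S)$ the set of Polish semigroup topologies on $S$, ordered by inclusion. The size of $\PT(S)$ measures how far the multiplication is from determining a topology, and it is at most $2^{2^{\aleph_0}}$.

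This size is known for a number of natural semigroups. It is $1$ for the full transformation monoid $\N^\N$ and $0$ for the monoid of binary relations on $\N$; see~\cite{EJMMMP}. It is also $1$ for the monoid of increasing maps of the rationals~\cite{PS}, and it is $\aleph_0$ for the symmetric inverse monoid on $\N$~\cite{BEMP}. Bardyla and Elliott~\cite{BE} showed that the monoid of strictly increasing maps of $\N$ has exactly $2^{\aleph_0}$ Polish semigroup topologies, and gave a semigroup with $2^{2^{\aleph_0}}$ of them. They asked in \cite[Question 6.2]{BE} whether the possible values of $|\PT(S)|$ are precisely $0$, $1$, $\aleph_0$, $2^{\aleph_0}$, and $2^{2^{\aleph_0}}$.

In this paper we show that they are not, and we find the list that should replace this one.

\begin{theorem}\label{thm-main}
If $\kappa$ is a natural number or one of the cardinals
\[
\aleph_0,\quad \aleph_1,\quad 2^{\aleph_0},\quad 2^{\aleph_1},\quad 2^{2^{\aleph_0}},
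\]
then there is a monoid with exactly $\kappa$ Polish semigroup topologies.
\end{theorem}

No hypothesis beyond ZFC is used in Theorem~\ref{thm-main}. In particular, the value $\aleph_1$ is attained however large the continuum is.

In Section~\ref{section-monoids}, we show that monoids are as general as arbitrary algebraic structures where counting topologies is concerned. By an \textit{algebra} we mean a countable family of sets together with countably many finitary operations between them. The notation $\PT(\A)$ extends to algebras in the obvious way (see Section~\ref{section-algebras}).

\begin{theorem}\label{thm-transfer}
For every algebra $\A$ there is a monoid $S$ such that the posets $\PT(\A)$ and $\PT(S)$ are isomorphic.
\end{theorem}

Representing the operations of an algebra by multiplication in a semigroup is an old idea, found for instance in the Cohn--Rebane theorem; see~\cite{Cohn}. The point of Theorem~\ref{thm-transfer} is that this can be done without creating any new Polish topologies. The finite values in Theorem~\ref{thm-main} follow quickly; see Proposition~\ref{prop-upsets}.

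In Section~\ref{section-chain}, we consider the value $\aleph_1$, which requires the most work. The rank function on trees gives rise to a natural chain of $\aleph_1$ Polish topologies. We find countably many operations on trees that are continuous for uncountably many members of this chain, and that exclude every topology outside it. The main result of that section is the following.

\begin{theorem}\label{thm-chain}
There is a monoid whose Polish semigroup topologies form a chain of order type $\omega_1$.
\end{theorem}

In Section~\ref{section-covers}, we obtain the value $2^{\aleph_1}$ and complete the proof of Theorem~\ref{thm-main}. In Section~\ref{section-forcing}, we show that the list in Theorem~\ref{thm-main} cannot be extended in ZFC.

\begin{theorem}\label{thm-forcing}
Assume GCH, and let $\kappa$, $\mu$, $\theta$ be regular cardinals such that $\aleph_2<\kappa$ and $\kappa^+<\mu<\theta$. Then there is a forcing extension, collapsing no cardinals other than $\aleph_2$ and $\kappa^+$, in which
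\[
2^{\aleph_0}=\kappa,\qquad 2^{\aleph_1}=\mu,\qquad 2^{2^{\aleph_0}}=\theta,
\]
and $|\PT(S)|$ is one of the cardinals in Theorem~\ref{thm-main} for every semigroup $S$.
\end{theorem}

For example, it is consistent that the uncountable values of $|\PT(S)|$ are precisely $\aleph_1$, $\aleph_3$, $\aleph_5$, and $\aleph_7$.

\section{Preliminaries}

In this section, we fix our terminology and collect the known results that are used later. The set $\N$ contains $0$, and $\langle\cdot,\cdot\rangle\colon\N^2\to\N$ is a fixed bijection.

\subsection{Polish spaces}
We require the following facts.
\begin{enumerate}[\rm (F1)]
\item The product topology is the only Polish semigroup topology on the monoid $\N^\N$ under composition \cite[Theorem 5.4]{EJMMMP}.
\item Every non-empty zero-dimensional Polish space is homeomorphic to a retract of $\N^\N$ \cite[2.8 and 7.8]{Kechris}.
\item The topology generated by a Polish topology and countably many of its closed sets is Polish. So is the topology generated by an increasing sequence of Polish topologies \cite[13.2 and 13.3]{Kechris}.
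\item A Borel bijection between Borel subsets of Polish spaces has a Borel inverse \cite[15.2]{Kechris}.
\end{enumerate}

\subsection{Algebras}\label{section-algebras}
An \textit{algebra} $\A$ consists of countably many disjoint non-empty sets $A_i$, called its \textit{sorts}, and countably many \textit{operations} $f\colon A_{i_1}\times\cdots\times A_{i_n}\to A_j$ with $n\geq1$. A \textit{Polish topology on $\A$} is a choice of a Polish topology on every sort such that all of the operations are continuous. These form a poset $\PT(\A)$ under inclusion on each sort.

It will be convenient to be able to prescribe some of the topologies in advance. A \textit{constrained algebra} is an algebra in which some sorts come with a \textit{given} zero-dimensional Polish topology, and some of those sorts are declared to be \textit{rigid}. A Polish topology on a constrained algebra is \textit{admissible} if it contains every given topology, and equals the given topology on every rigid sort.

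\begin{lem}\label{lem-constraints}
For every constrained algebra there is an algebra $\mathbb{B}$ such that $\PT(\mathbb{B})$ is isomorphic to the poset of admissible topologies.
\end{lem}
\begin{proof}
Add a sort $\{0,1\}$ and, for every given topology, the characteristic functions of the members of a countable clopen basis. Add a sort $\N^\N$ with the operation of composition. For every rigid sort $P$, add a continuous map $r\colon\N^\N\to P$ that has a continuous right inverse $j$; this exists by (F2).

By (F1), there is only one possible topology on each of the two new sorts. Every admissible topology makes the new operations continuous. Conversely, if the new operations are continuous, then the topology contains the given ones. On a rigid sort $P$ the identity map $r\circ j$ is also continuous from the given topology to the new one, and so the two are equal.
\end{proof}

\subsection{Trees}
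Let $T=\N^{<\N}$. We write $st$ for the concatenation of $s,t\in T$ and $|s|$ for the length of $s$. The \textit{children} of $s$ are the sequences $sn$ with $n\in\N$. A \textit{tree} is a possibly empty subset of $T$ that is closed under initial segments, and $X$ denotes the set of all trees. If $x\in X$ and $s\in T$, then $x_s=\set{t}{st\in x}$.

The \textit{rank} $\rk{x}\in\omega_1\cup\{\infty\}$ is $0$ if $x=\varnothing$, is $\infty$ if $x$ has an infinite branch, and is otherwise defined recursively by $\rk{x}=\sup_n(\rk{x_n}+1)$. Here $\infty$ exceeds every ordinal and $\infty+1=\infty$. We will use the following standard properties without comment. If $b+1\leq\rk{x}$, then $\rk{x_n}\geq b$ for some $n$. If $b\geq1$, then $\rk{x}\geq b+n$ if and only if $\rk{x_t}\geq b$ for some $t$ of length $n$. If $b<\rk{x}<\infty$, then $b=\rk{x_t}$ for some $t\neq\varnothing$.

A map $g\colon T\to\omega_1\cup\{\infty\}$ is a \textit{rank function} if, for every $s$, either $g(s)$ and all $g(sn)$ are $0$, or $g(s)=\sup_n(g(sn)+1)$. The rank functions are precisely the maps $s\mapsto\rk{x_s}$ with $x\in X$. Indeed, if $x=\set{s}{g(s)>0}$, then $g(s)=\rk{x_s}$ by induction when $g(s)$ is an ordinal, and every node with value $\infty$ has a child with value $\infty$.

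\section{From algebras to monoids}\label{section-monoids}

In this section, we prove Theorem~\ref{thm-transfer} and give a first application. Throughout, $\A$ is an algebra with sorts $A_i$.

\subsection{The monoid}
We consider words whose letters are the elements of the sorts together with new symbols $l_k$ and $r_k$ for $k\in\N$, called the \textit{brackets of index $k$}. The \textit{pattern} of a word is obtained by replacing every letter from $A_i$ by a symbol $*_i$. There are countably many patterns. The set $W_\pi$ of words with pattern $\pi$ is naturally a finite product of sorts, with one factor for each star in $\pi$.

An \textit{instruction} is a pair $(\pi,f)$ where $\pi$ is a pattern and $f$ is one of the following maps on $W_\pi$:
\begin{enumerate}[\rm (i)]
\item the constant map whose value is the empty word $1$;
\item the projection to the letter in one of the starred positions;
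\item an operation of $\A$, provided that $\pi$ has no brackets and $W_\pi$ is the domain of this operation.
\end{enumerate}
We list the instructions as $(\pi_k,f_k)_{k\in\N}$ so that each occurs infinitely often and every bracket in $\pi_k$ has index less than $k$. We define $K\subseteq\N$ recursively by letting $k\in K$ if and only if $\pi_k$ has no factor $l_j\pi_jr_j$ with $j\in K$ and $j<k$. Consider the rewriting rules
\[
l_k\,w\,r_k\ \longrightarrow\ f_k(w)\qquad(k\in K,\ w\in W_{\pi_k}).
\]
The left-hand side is called a \textit{redex of index $k$}, and a word is \textit{reduced} if none of its factors is a redex. Whether a word is reduced depends only on its pattern, and $k\in K$ if and only if $\pi_k$ is reduced.

\begin{lem}\label{lem-confluent}
Every word rewrites to a unique reduced word.
\end{lem}
\begin{proof}
The rules decrease length. By Newman's Lemma~\cite{Newman}, it therefore suffices to show that distinct occurrences of redexes in a word are disjoint. Two redexes of the same index $k$ cannot overlap, since each contains $l_k$ only as its first letter. If $j<k$, then a redex of index $j$ contains neither $l_k$ nor $r_k$. If it met a redex $l_kwr_k$, it would thus be a factor of $w$, which is reduced.
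\end{proof}

By Lemma~\ref{lem-confluent}, the reduced words form a monoid $S$ under concatenation followed by reduction. It is the disjoint union of the sets $W_\pi$ with $\pi$ reduced, and it contains every $A_i=W_{*_i}$. For a reduced pattern $\pi$, let $K_\pi\subseteq K$ be the infinite set of $k$ such that $\pi_k=\pi$ and $f_k$ is of type (i).

\begin{lem}\label{lem-two}
If $\pi$ is reduced and $s\in S\setminus W_\pi$, then the word $l_ksr_k$ is reduced for all but at most two $k\in K_\pi$.
\end{lem}
\begin{proof}
Since $s$ is reduced, a redex in $l_ksr_k$ contains the first or the last letter. Hence it has index $k$, and it is not the whole word because $s\notin W_\pi$. So either the letter of $s$ in position $|\pi|+1$ from the left is $r_k$, or the letter in position $|\pi|+1$ from the right is $l_k$. Each alternative holds for at most one $k$.
\end{proof}

\begin{lem}\label{lem-clopen}
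In every Polish semigroup topology on $S$, each of the sets $W_\pi\subseteq S$ is clopen.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-two}, $W_\pi$ is the set of solutions in $S$ of the equations $l_k\cdot s\cdot r_k=1$ for $k\in K_\pi$. Hence it is closed. By the Baire Category Theorem, some $W_\rho$ has an interior point $w$.

Suppose that $W_\pi$ is not open, so that $s_n\to s$ for some $s\in W_\pi$ and $s_n\in S\setminus W_\pi$. Pick three elements of $K_\pi$ that exceed the index of every bracket in $w$. By Lemma~\ref{lem-two}, after passing to a subsequence, one of them, $k$ say, is such that $l_ks_nr_k$ is reduced for all $n$. A redex in the word $wl_ks_nr_k$ would have to begin inside $w$ and contain $l_k$, which is impossible by the choice of $k$. So these words are reduced and longer than $w$, and hence do not belong to $W_\rho$. But they converge to $w\cdot l_k\cdot s\cdot r_k=w$, a contradiction.
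\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
For $\tau\in\PT(\A)$, give every $W_\pi$ the product topology, and let $\hat\tau$ be the resulting sum topology on $S$. This topology is Polish. The pattern of $f_k(w)$ depends only on $k$. Hence, for fixed $\pi$ and $\rho$, all of the words in $W_\pi W_\rho$ are reduced by applying rules of the same indices in the same positions. Each such step is continuous, and so $\hat\tau\in\PT(S)$. Clearly $\tau\mapsto\hat\tau$ is an order embedding.

Conversely, let $\sigma\in\PT(S)$. By Lemma~\ref{lem-clopen}, $\sigma$ is the sum of its restrictions to the sets $W_\pi$, and its restrictions to the sorts form a family $\tau$ of Polish topologies. The natural bijection from a product of sorts to $W_\pi$ is given by multiplication in $S$, and so it is continuous. The coordinates of its inverse have the form $s\mapsto l_k\cdot s\cdot r_k$, by the instructions of type (ii), and so it is a homeomorphism. The operations of $\A$ are continuous by the instructions of type (iii). Therefore $\tau\in\PT(\A)$ and $\sigma=\hat\tau$.
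\end{proof}

Combining Theorem~\ref{thm-transfer} with Lemma~\ref{lem-constraints}, we obtain the form in which it will be applied.

\begin{cor}\label{cor-transfer}
The poset of admissible topologies on any constrained algebra is isomorphic to $\PT(S)$ for some monoid $S$.
\end{cor}

\subsection{Finitely many topologies}

\begin{prop}\label{prop-upsets}
If $Q$ is a countable, possibly empty, poset, then there is a monoid $S$ such that $\PT(S)$ is isomorphic to the lattice of upward closed subsets of $Q$.
\end{prop}
\begin{proof}
For every $q\in Q$ take a sort $N_q$ which is a copy of $\N\cup\{\infty\}$, whose given topology is that of the one-point compactification of $\N$. Add the symmetric group $\Sym(\N)$, with the pointwise topology, as a rigid sort. The operations are the actions $\Sym(\N)\times N_q\to N_q$ fixing $\infty$, and the identity maps $N_q\to N_p$ for $p\leq q$.

Suppose that an admissible topology on $N_q$ is not the given one. Then some neighbourhood $U$ of $\infty$ misses an infinite subset of $\N$. Hence $U\cap gU=\{\infty\}$ for some $g\in\Sym(\N)$, and so $N_q$ is discrete. The action is continuous for both the given and the discrete topology. Finally, the identity maps are continuous precisely when the set of $q$ such that $N_q$ is discrete is upward closed. The result follows from Corollary~\ref{cor-transfer}.
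\end{proof}

\section{A chain of length $\omega_1$}\label{section-chain}

In this section, we prove Theorem~\ref{thm-chain}. For $2\leq\alpha<\omega_1$, let $\tau_\alpha$ be the topology on the set $X$ of trees generated by the sets
\[
\set{x\in X}{\rk{x_s}<\beta}\qquad(s\in T,\ \beta<\alpha)
\]
and their complements. Thus $\tau_2$ is the compact topology that $X$ inherits from $2^T$. Transfinite refinements of this sort are familiar from the theory of Polish group actions; see, for example,~\cite{Sami}.

\begin{lem}\label{lem-polish}
Every $\tau_\alpha$ is Polish.
\end{lem}
\begin{proof}
If $\alpha=\beta+1$, then $\set{x}{\rk{x_s}\geq\alpha}=\bigcup_n\set{x}{\rk{x_{sn}}\geq\beta}$ is open in $\tau_\alpha$. If $\alpha$ is a limit, then $\set{x}{\rk{x_s}<\alpha}$ is open in $\tau_\alpha$. In both cases $\tau_{\alpha+1}$ is generated by $\tau_\alpha$ and countably many closed sets. The lemma follows from (F3) by induction.
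\end{proof}

\subsection{The operations}
Throughout this subsection, $\gamma<\omega_1$ is a limit ordinal and $X$ carries the topology $\tau_\gamma$. We define some operations, which do not depend on $\gamma$, and show that they are continuous. A map $f$ into $X$ is continuous if and only if the condition $\rk{f(\cdot)_s}\geq\beta$ defines a clopen set for all $s\in T$ and $\beta<\gamma$.

We begin with five \textit{elementary operations}. In each case, continuity is clear from the description of the ranks.
\begin{enumerate}[\rm (i)]
\item The maps $x\mapsto x_n$ for $n\in\N$.
\item The union $x\cup y$, whose rank at $s$ is $\max(\rk{x_s},\rk{y_s})$.
\item The product $x\otimes y$, which consists of the sequences $(\langle s(i),t(i)\rangle)_{i<|s|}$ where $s\in x$, $t\in y$, and $|s|=|t|$. Its rank at the sequence formed from any $s,t\in T$ of equal length is $\min(\rk{x_s},\rk{y_t})$.
\item The grafts $J_{s,n}$ for $s\in T$ and $n\in\N$. Here $J_{s,n}(\varnothing)=\varnothing$. If $x\neq\varnothing$, then $J_{s,n}(x)$ consists of the initial segments of $s$ and the sequences $s(n+i)t$ where $i\in\N$ and $it\in x$. Its rank is $\rk{x}+(|s|-|u|)$ at an initial segment $u$ of $s$, is $\rk{x_{it}}$ at $s(n+i)t$, and is $0$ elsewhere.
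\item The action $\Aut(T)\times X\to X$, where $\Aut(T)$ is the group of automorphisms of $T$ ordered by extension, with the pointwise topology. The rank of $gx$ at $s$ is $\rk{x_{g^{-1}(s)}}$.
\end{enumerate}

The next operation is the classical tree of attempts to map one tree into another; compare \cite[2.9]{Kechris}. List $T$ without repetition as $t_0=\varnothing,t_1,t_2,\ldots$ so that, for $i\geq1$, $t_i$ is a child of $t_{\nu(i)}$ for some $\nu(i)<i$. For $u=(u_1,\ldots,u_k)\in T$, define $q_0(u)=\varnothing$ and $q_i(u)=q_{\nu(i)}(u)u_i$ for $1\leq i\leq k$. For $z,c\in X$ let
\[
E(z,c)=\set{u\in T}{\text{for all }i\leq|u|,\text{ if }t_i\in c,\text{ then }q_i(u)\in z}.
\]
This is a tree, and it shrinks as $c$ grows. It is important for us that the excess in part (ii) of the next lemma is finite.

\begin{lem}\label{lem-E}
The following hold:
\begin{enumerate}[\rm (i)]
\item if $\rk{c}\leq\rk{z}$, then $\rk{E(z,c)}=\infty$;
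\item if $\rk{z}<\rk{c}$, then $\rk{z}\leq\rk{E(z,c)}<\rk{z}+\omega$;
\item $E\colon X^2\to X$ is continuous.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R(u)=\rk{E(z,c)_u}$. For $b\in\omega_1\cup\{\infty\}$, say that $u$ is \textit{$b$-good} if
\[
\rk{z_{q_i(u)}}\geq\min(\rk{c_{t_i}},b)\quad\text{for all }i\leq|u|.
\]
So $E(z,c)$ is the set of $1$-good sequences.

Every $(b+1)$-good $u$ has a $b$-good child. Indeed, let $i=|u|+1$. If $t_i\notin c$, then any child will do. If $t_i\in c$, then $\rk{z_{q_{\nu(i)}(u)}}\geq\min(\rk{c_{t_i}},b)+1$, and so $q_{\nu(i)}(u)$ has a child of sufficient rank. It follows that $R(u)\geq b$ whenever $u$ is $b$-good: by induction if $b$ is an ordinal, and by building a branch if $b=\infty$. Applied to $u=\varnothing$, this gives (i) and the first inequality in (ii).

Next we show, by induction on the ordinal $\delta$, that if $\delta<\rk{c_{t_i}}$, then there is $n(\delta,i)\in\N$ such that
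\begin{equation}\label{eq-excess}
R(u)\leq\delta+n(\delta,i)\quad\text{whenever }|u|\geq i\text{ and }\rk{z_{q_i(u)}}=\delta.
\end{equation}
If $\delta=0$, then $R(u)=0$ for any such $u$. If $\delta>0$, choose a child $t_j$ of $t_i$ with $\rk{c_{t_j}}\geq\delta$. For every extension $u'$ of $u$ of length $\max(|u|,j)$, the ordinal $\delta'=\rk{z_{q_j(u')}}$ is less than $\delta$, and so $R(u')\leq\delta'+n(\delta',j)$. Only finitely many $\delta'<\delta$ satisfy $\delta'+\omega>\delta$. Hence all of these bounds are at most $\delta+N$ for some $N\in\N$ independent of $u$, and we may take $n(\delta,i)=N+j$. The case $i=0$ of \eqref{eq-excess} completes the proof of (ii).

It remains to prove (iii). Let $1\leq\beta<\gamma$, and write $\beta=\lambda+n$ where $n\in\N$ and $\lambda$ is either $1$ or a limit. By the preceding two paragraphs, $R(u)\geq\lambda$ if and only if $u$ is $\lambda$-good. Hence, if $|u|=k$, then $R(u)\geq\beta$ if and only if $u$ has a $\lambda$-good extension of length $k+n$. For $i=k+n,\ldots,0$, in this order, let $b_i$ be the maximum of $\min(\rk{c_{t_i}},\lambda)$ and the ordinals $b_j+1$ such that $k<j\leq k+n$, $\nu(j)=i$, and $b_j>0$. The new entries of the extension can be chosen one after another, and the choices for different children of a node do not interact. So the required extension exists if and only if $\rk{z_{q_i(u)}}\geq b_i$ for all $i\leq k$. The ordinals $b_i$ are less than $\gamma$ and are locally constant functions of $c$. Thus the condition is clopen.
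\end{proof}

The operation $E$ lets us compare the rank of a tree with a sequence of thresholds. For $c\in X$ and $j\in\N$, let $c^{<j}=\set{t\in c}{t=\varnothing\text{ or }t(0)<j}$. This is a continuous function of $c$. Given $z,c,d\in X$, put $D^j=d_j\otimes E(z,c^{<j})$. Let $H(z,c,d)$ be empty if every $D^j$ is empty, and otherwise let it consist of $\varnothing$ and the sequences $\langle j,i\rangle t$ where $i,j\in\N$ and $it\in D^j$. Then
\begin{equation}\label{eq-H}
\rk{H(z,c,d)}=\sup_j\,\min(\rk{d_j},e_j),\qquad\text{where }e_j=\rk{E(z,c^{<j})}.
\end{equation}
Note that $e_0\geq e_1\geq\cdots$, and that $e_j\geq\rk{z}$ for all $j$.

\begin{lem}\label{lem-H}
The map $H\colon X^3\to X$ is continuous.
\end{lem}
\begin{proof}
Every $D^j$ depends continuously on $(z,c,d)$, and so we need only consider the rank $h$ at the root. We show that the condition $h\geq\beta$ is clopen when $0<\beta<\gamma$.

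Suppose that $\beta$ is a successor. Then $h\geq\beta$ if and only if $\rk{d}>\beta$ and $e_j\geq\beta$ for the least $j$ such that $\rk{d_j}\geq\beta$. The set where $\rk{d}>\beta$ is clopen, and this $j$ is locally constant on it. So the condition is clopen.

Suppose that $\beta$ is a limit. Consider the open set where either $\rk{z}\geq\beta$ or $\rk{c}\leq\rk{z}<\beta$. There, every $e_j$ is at least $\beta$, and so $h\geq\beta$ if and only if $\rk{d}\geq\beta$. The rest of $X^3$ is covered by the open sets where $\rk{z}=\delta<\rk{c^{<j}}$, for $\delta<\beta$ and $j\in\N$. On such a set $e_j<\delta+\omega\leq\beta$. Hence $h\geq\beta$ if and only if $\min(\rk{d_i},e_i)\geq\beta$ for some $i<j$. The condition is therefore relatively clopen on every member of an open cover, as required.
\end{proof}

The last operation copies ranks from a tree $z$ according to a plan, and repairs the result wherever the plan is seen to fail. Let $P$ be the set of triples $p=(\phi,k,w)$, where
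\[
\phi\colon T\to T,\qquad k\colon T\times\N\to\N,\qquad w\colon T\times\N\to\N^\N,
\]
and $\phi(sn)$ properly extends $\phi(s)$ for all $s$ and $n$. With the product topology, $P$ is a non-empty zero-dimensional Polish space. Given $p\in P$ and $z\in X$, we say that \textit{test $\langle i,l\rangle$ fails at $s$} if
\[
w(s,i)\res l\ \notin\ E\bigl(z_{\phi(s\,k(s,i))},\,z_{\phi(s)i}\bigr).
\]
This is a clopen condition on $(p,z)$.

We take two copies $\set{s^\circ}{s\in T}$ and $\set{t^\bullet}{t\in T}$ of $T$ as \textit{labels}, and assign to every label an infinite list of labels. The list of $t^\bullet$ is $(t0)^\bullet,(t1)^\bullet,\ldots$. The list of $s^\circ$ is obtained from $(s0)^\circ,(s1)^\circ,\ldots$ by inserting $(\phi(s)i)^\bullet$ immediately after $(sj)^\circ$ whenever test $j=\langle i,l\rangle$ fails at $s$. We now label the root of $T$ by $\varnothing^\circ$, and label the children of each node, in order, by the list of its label. Let $\psi(u)=\phi(s)$ if $u$ has label $s^\circ$, and let $\psi(u)=t$ if $u$ has label $t^\bullet$.

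\begin{lem}\label{lem-m}
There is a unique tree $m(p,z)$ such that $\rk{m(p,z)_u}=\rk{z_{\psi(u)}}$ for all $u\in T$. The map $m\colon P\times X\to X$ is continuous. If no test fails, then $\psi=\phi$.
\end{lem}
\begin{proof}
Every $\psi(un)$ properly extends $\psi(u)$. To see that $u\mapsto\rk{z_{\psi(u)}}$ is a rank function, it thus suffices to find, for all $u$ and $i$, some $n$ with $\rk{z_{\psi(u)i}}\leq\rk{z_{\psi(un)}}$. This is clear if $(\psi(u)i)^\bullet$ is on the list of the label of $u$. Otherwise $u$ has a label $s^\circ$, and no test $\langle i,l\rangle$ fails at $s$. Then $w(s,i)$ is a branch of the tree in the test, and so $\rk{z_{\phi(s)i}}\leq\rk{z_{\phi(s\,k(s,i))}}$ by Lemma~\ref{lem-E}(ii). The child labelled $(s\,k(s,i))^\circ$ is then as required.

Each $\psi(u)$ is a locally constant function of $(p,z)$, and so $m$ is continuous. The last assertion is clear.
\end{proof}

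\begin{de}
Let $\mathbb{X}$ be the constrained algebra with rigid sorts $P$ and $\Aut(T)$, and one further sort $X$ with given topology $\tau_2$. Its operations are the elementary operations, $E$, $H$, and $m$.
\end{de}

We identify an admissible topology on $\mathbb{X}$ with its restriction to $X$. We have shown the following.

\begin{prop}\label{prop-admissible}
If $\gamma<\omega_1$ is a limit ordinal, then $\tau_\gamma$ is admissible.
\end{prop}

\subsection{Neighbourhoods in an admissible topology}
For the rest of this section, $\tau$ is an arbitrary admissible topology on $X$, and all topological notions refer to $\tau$ unless stated otherwise. The letter $F$ always denotes a non-empty finite tree, and
\[
[x]_F=\set{y\in X}{\rk{y_s}=\rk{x_s}\text{ for all }s\in F}.
\]

The first lemma bounds $\tau$ from above. We write $x$ as the image of a point of a space whose topology is known, and show that any finite piece of this representation extends to a representation of every nearby $y$. This is the method by which property \textbf{X} is used for monoids in \cite[Section 3]{EJMMMP} and \cite[Section 4]{EJMPP}.

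\begin{lem}\label{lem-X}
If $U$ is open and $x\in U$, then $[x]_F\subseteq U$ for some $F$.
\end{lem}
\begin{proof}
Suppose not, and for every $F$ choose $y^F\in[x]_F\setminus U$. Let $\eta<\omega_1$ exceed every ordinal of the form $\rk{x_s}$ or $\rk{y^F_s}$. Take a tree $a$ of rank $\eta$, and let
\[
z=\set{0^n}{n\in\N}\cup\set{0^n1t}{n\in\N,\ t\in a}.
\]
If $b\in\eta\cup\{\infty\}$ and $b+1\leq\rk{z_t}$, then $\rk{z_{t'}}=b$ for some proper extension $t'$ of $t$.

Let $y$ be $x$ or one of the trees $y^F$. Call $p=(\phi,k,w)\in P$ a \textit{code} for $y$ if $\rk{z_{\phi(s)}}=\rk{y_s}$ for all $s$, and no test fails for $(p,z)$. In this case $m(p,z)=y$ by Lemma~\ref{lem-m}. A code can be built as follows. The values $\phi(s)$ are chosen by recursion on $|s|$, using the above property of $z$; if $\rk{y_s}=0$, then any children of $\phi(s)$ will serve as the values $\phi(sn)$. Since $\rk{z_{\phi(s)}}=\rk{y_s}$, we can next choose $k(s,i)$ so that $\rk{z_{\phi(s)i}}\leq\rk{y_{s\,k(s,i)}}$. Finally, Lemma~\ref{lem-E}(i) provides the branches $w(s,i)$.

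Fix a code $p=(\phi,k,w)$ for $x$. The map $m(\cdot,z)$ is continuous and $P$ is rigid. So there are $F_0$ and $N\in\N$ such that $m(p',z)\in U$ whenever $p'$ shares with $p$ the values $\phi(s)$, $k(s,i)$, and $w(s,i)$ for all $s\in F_0$ and $i<N$. Let $F$ consist of $F_0$ and the nodes $s\,k(s,i)$ for these $s$ and $i$. Since $y^F\in[x]_F$, the construction of a code for $y^F$ may begin with $\phi\res F$, and may retain these values of $k$ and $w$. Hence $y^F\in U$, a contradiction.
\end{proof}

\begin{cor}\label{cor-graft}
Let $x\in X$, let $B\subseteq T$ be finite, and let $v^s$ be a tree with $\rk{v^s}\leq\rk{x_s}$ for each $s\in B$. Then $x\cup\bigcup_{s\in B}J_{s,n}(v^s)\to x$ as $n\to\infty$.
\end{cor}
\begin{proof}
This tree belongs to $[x]_F$ as soon as $n$ exceeds every entry of every node of $F$.
\end{proof}

The next lemma is a locally uniform version of Lemma~\ref{lem-X}.

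\begin{lem}\label{lem-uniform}
If $U$ is open and $x\in U$, then there are $F$ and an open neighbourhood $U'$ of $x$ such that $[w]_F\subseteq\overline{U}$ for every $w\in U'$.
\end{lem}
\begin{proof}
Since $\Aut(T)$ acts continuously, there are $F$ and an open $U'\ni x$ such that $gU'\subseteq U$ for every $g\in\Aut(T)$ fixing $F$ pointwise. Let $w\in U'$, let $y\in[w]_F$, and let $O$ be an open neighbourhood of $y$. We show that $O$ meets $U$.

By Lemma~\ref{lem-X}, there is a finite tree $F'\supseteq F$ with $[w]_{F'}\subseteq U'$ and $[y]_{F'}\subseteq O$. By enlarging $F'$, we may assume that if $s\in F$ and $\sup_n(\rk{w_{sn}}+1)$ is attained, then it is attained at some $sn\in F'$. By permuting the children outside $F$ of the nodes of $F$, we obtain $g\in\Aut(T)$ that fixes $F$ pointwise and satisfies $gF'\cap F'=F$. Note that $gy\in[w]_F$.

Let $C$ be the set of all extensions of nodes in $gF'\setminus F$. It is disjoint from $F'$. Consider the function that is equal to $\rk{(gy)_s}$ for $s\in C$ and to $\rk{w_s}$ for $s\notin C$. We claim that it is a rank function. Only the nodes $s\in F$ need to be checked. If $\rk{w_s}=0$, then all of the children of $s$ have value $0$. If $\rk{w_s}>0$, then the value $b$ at any child satisfies $b+1\leq\rk{w_s}$. The supremum has not decreased, since only finitely many children of $s$ belong to $C$ and none of those belongs to $F'$.

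The tree $w'$ with this rank function belongs to $[w]_{F'}\cap[gy]_{gF'}$. Hence $g^{-1}w'\in U\cap[y]_{F'}\subseteq U\cap O$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-chain}}
The sets $\set{x}{\rk{x}=\beta}$ for $\beta<\omega_1$ are non-empty and disjoint. Since $\tau$ is separable, they are not all open. So there is a least $\alpha<\omega_1$ such that $\set{x}{\rk{x}<\alpha}$ is not clopen. We have $\alpha\geq2$, and $\tau_\alpha\subseteq\tau$ because the maps $x\mapsto x_s$ are continuous. We will show that $\tau=\tau_\alpha$. As $\tau$ is regular, it suffices to prove the following:
\begin{equation}\label{eq-goal}
\text{if $U$ is open and $x\in U$, then $\overline{U}$ is a $\tau_\alpha$-neighbourhood of $x$.}
\end{equation}

\begin{lem}\label{lem-successor}
If $\alpha$ is a successor, then \eqref{eq-goal} holds.
\end{lem}
\begin{proof}
Write $\alpha=\beta+1$, where $\beta\geq1$. The set $\set{x}{\rk{x}>\beta}$ is open in $\tau_\alpha$, and hence it is open but not closed in $\tau$. So there are trees $z^j\to z$ with $\rk{z}\leq\beta<\rk{z^j}$.

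We first show that ranks which are at least $\beta$ can be raised to $\infty$ by a small perturbation. Let $y\in X$, let $s\in F$ satisfy $\rk{y_s}\geq\beta$, and let $\varepsilon>0$. Fix a complete metric for $\tau$. We construct trees $y=y^0\subseteq y^1\subseteq\cdots$ and nodes $s=s_0,s_1,\ldots$ such that $\rk{y^i_{s_i}}\geq\beta$. By Corollary~\ref{cor-graft}, we can choose $n$, exceeding every entry of every node of $F$, so that $y^i\cup J_{s_i,n}(z)$ is at distance less than $2^{-i-1}\varepsilon$ from $y^i$. For large $j$, the same is true of
\[
y^{i+1}=y^i\cup J_{s_i,n}(z^j).
\]
Let $s_{i+1}$ be a child of $s_i$ at which $J_{s_i,n}(z^j)$ has rank at least $\beta$. The sequence $(y^i)$ converges to a tree $y'$ within $\varepsilon$ of $y$, and $y'=\bigcup_iy^i$ since $\tau_2\subseteq\tau$. Every $s_i$ belongs to $y'$, and so the rank of $y'$ is $\infty$ at $s$ and at its initial segments. At every other node $u\in F$ we have $y'_u=y_u$.

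Repeating this for every $s\in F$ with $\rk{y_s}\geq\beta$, we see that $y$ lies in the closure of the set
\[
Y(y,F)=\set{w\in X}{\text{for all }s\in F,\ \rk{w_s}=\rk{y_s}\text{ if }\rk{y_s}<\beta,\text{ and }\rk{w_s}=\infty\text{ otherwise}}.
\]

Now let $x\in U$, and take $F$ and $U'$ from Lemma~\ref{lem-uniform}. There is $w\in U'\cap Y(x,F)$, and so $Y(x,F)=[w]_F\subseteq\overline{U}$. The trees $y$ such that $\min(\rk{y_s},\beta)=\min(\rk{x_s},\beta)$ for all $s\in F$ form a $\tau_\alpha$-neighbourhood of $x$. Each of them satisfies $Y(y,F)=Y(x,F)$, and hence belongs to $\overline{U}$.
\end{proof}

Suppose from now on that $\alpha$ is a limit. We call a tree \textit{low} if its rank is less than $\alpha$.

\begin{lem}\label{lem-low}
The following hold:
\begin{enumerate}[\rm (i)]
\item the low trees are dense;
\item if $(\delta_k)$ is a sequence of ordinals below $\alpha$ that tends to $\alpha$, then there are a subsequence $(\delta_{k_j})$ and trees $v^j\to v$ such that $\rk{v^j}=\delta_{k_j}$ and $\rk{v}=\alpha$.
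\end{enumerate}
\end{lem}
\begin{proof}
The set of low trees is open, and hence not closed. So there are low trees $z^j$ converging to some $z$ with $\rk{z}\geq\alpha$. By taking products with a fixed tree of rank $\alpha$, we may assume that $\rk{z}=\alpha$. Since $\tau_\alpha\subseteq\tau$, the ranks $\rk{z^j}$ tend to $\alpha$, and we may assume that they are positive and strictly increasing.
\medskip

\noindent\textbf{(i).} By Lemma~\ref{lem-E}, the trees $a^j=E(z^j,z)$ are low, and their limit $a=E(z,z)$ has rank $\infty$. Let $U$ be open, let $x\in U$, and take $F$ with $[x]_F\subseteq U$. Let $n$ exceed every entry of every node of $F$, and define
\[
f(y)=\bigcup_{s\in F}J_{s,n}(x_s\otimes y).
\]
Then $f$ is continuous, $f(a)\in[x]_F$, and every $f(a^j)$ is low. So $U$ contains a low tree.
\medskip

\noindent\textbf{(ii).} Let $c$ be the tree with $c_j=z^j$ for all $j$. Then $\rk{c}=\alpha$, and $\rk{c^{<i}}\leq\rk{z^j}$ if and only if $i\leq j$. By Lemma~\ref{lem-E}(ii), the tree $E(z^j,c^{<j+1})$ is low. Choose a strictly increasing subsequence $(\delta_{k_j})$ such that $\delta_{k_j}\geq\rk{E(z^j,c^{<j+1})}$, and a tree $d$ with $\rk{d_j}=\delta_{k_j}$ for all $j$. Put $v^j=H(z^j,c,d)$ and $v=H(z,c,d)$, so that $v^j\to v$. In the formula \eqref{eq-H} for $\rk{v^j}$, the term of index $i$ equals $\delta_{k_i}$ if $i\leq j$, and is at most $\delta_{k_j}$ if $i>j$. Hence $\rk{v^j}=\delta_{k_j}$. Similarly $\rk{v}=\sup_j\delta_{k_j}=\alpha$.
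\end{proof}

\begin{lem}\label{lem-limit}
If $\alpha$ is a limit, then \eqref{eq-goal} holds.
\end{lem}
\begin{proof}
Let $x\in U$, take $F$ and $U'$ from Lemma~\ref{lem-uniform}, and put $B=\set{s\in F}{\rk{x_s}\geq\alpha}$. The set $B$ is closed under initial segments. For $\beta<\alpha$, the set
\[
O_\beta=\set{y\in X}{\rk{y_s}=\rk{x_s}\text{ for }s\in F\setminus B,\text{ and }\rk{y_s}\geq\beta\text{ for }s\in B}
\]
is a $\tau_\alpha$-open neighbourhood of $x$. Suppose that no $O_\beta$ is contained in $\overline{U}$. Let $(\beta_k)$ increase to $\alpha$. By Lemma~\ref{lem-low}(i), there are low trees $y^k\in O_{\beta_k}\setminus\overline{U}$.

We apply Lemma~\ref{lem-low}(ii) once for each $s\in B$, passing to a subsequence each time. This gives trees $v^{s,k}\to v^s$ such that $\rk{v^{s,k}}=\rk{y^k_s}$ and $\rk{v^s}=\alpha$. By Corollary~\ref{cor-graft}, there is $n$, exceeding every entry of every node of $F$, such that
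\[
x'=x\cup\bigcup_{s\in B}J_{s,n}(v^s)\in U'.
\]
By Lemma~\ref{lem-low}(i), there are low trees $x^j\in O_0$ converging to $x$. Choose $k(j)\geq j$ with $\beta_{k(j)}\geq\rk{x^j}$, and let
\[
w^j=x^j\cup\bigcup_{s\in B}J_{s,n}(v^{s,k(j)}).
\]
Then $w^j\to x'$, and so $w^j\in U'$ for large $j$.

At a node $u\in F\setminus B$ the grafts have rank $0$, and so $\rk{w^j_u}=\rk{x_u}=\rk{y^{k(j)}_u}$. At a node $u\in B$ the union of the grafts has rank $\rk{y^{k(j)}_u}$, which is at least $\rk{x^j_u}$. Hence $y^{k(j)}\in[w^j]_F$. For large $j$ this set is contained in $\overline{U}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chain}]
By Lemmas~\ref{lem-successor} and~\ref{lem-limit}, every admissible topology on $\mathbb{X}$ belongs to the increasing family $(\tau_\alpha)_{2\leq\alpha<\omega_1}$. By Proposition~\ref{prop-admissible}, $\tau_\alpha$ is admissible for unboundedly many $\alpha$. The family is not eventually constant, since no separable topology makes every set $\set{x}{\rk{x}=\beta}$ open. Hence the admissible topologies form a chain of order type $\omega_1$, and Corollary~\ref{cor-transfer} completes the proof.
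\end{proof}

\section{Double covers and the remaining values}\label{section-covers}

In this section, we construct an example with $2^{\aleph_1}$ topologies and then prove Theorem~\ref{thm-main}. The example is a double cover of the space of trees, whose two sheets can be exchanged independently over each rank.

\begin{prop}\label{prop-covers}
There is a monoid with exactly $2^{\aleph_1}$ Polish semigroup topologies.
\end{prop}
\begin{proof}
Give $X$ the compact topology $\tau_2$. Let $Y$ be the closed subspace of $X^2\times(\N^\N)^2$ consisting of those $(x,x',a,b)$ such that $a$ is a branch of $E(x,x')$ and $b$ is a branch of $E(x',x)$. Let $f_0,f_1\colon Y\to X$ be the first two projections. By Lemma~\ref{lem-E}, the image of $(f_0,f_1)$ is the relation of having equal rank, which has $\aleph_1$ classes.

Consider the constrained algebra with rigid sorts $X$ and $Y$, and two sorts $\tilde X=X\times\Z_2$ and $\tilde Y=Y\times\Z_2$ without given topologies. The operations are the projections $\tilde X\to X$ and $\tilde Y\to Y$, the involutions of $\tilde X$ and $\tilde Y$ that add $1$ to the last coordinate, and the maps $\tilde f_j(y,i)=(f_j(y),i)$ for $j=0,1$. By Corollary~\ref{cor-transfer}, it suffices to count its admissible topologies. For a function $e\colon X\to\Z_2$, let $h_e(x,i)=(x,i+e(x))$, and use the same notation for functions on $Y$.

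The product topologies are admissible. If $e$ is any of the $2^{\aleph_1}$ functions such that $e(x)$ depends only on $\rk{x}$, then $h_e$ and $h_{e\circ f_0}$ form an automorphism of the algebra that fixes $X$ and $Y$ pointwise. The images of the product topologies under this automorphism are admissible. If $e$ and $e'$ yield the same topology, then $e+e'$ is continuous, and there are only countably many continuous functions from $X$ to $\Z_2$. So there are at least $2^{\aleph_1}$ admissible topologies.

Conversely, let $\tau$ be admissible. Fix a $\tau$-Borel linear order on $\tilde X$. The set of points that precede their image under the involution is Borel, and it is the graph of a function $e\colon X\to\Z_2$. By (F4), applied to the projection of this graph, $h_e$ is a Borel isomorphism from the product topology to $\tau$. We obtain $e'\colon Y\to\Z_2$ in the same way. The maps $h_e^{-1}\circ\tilde f_j\circ h_{e'}$ are Borel for the product topologies, and hence the two functions $e'+e\circ f_j$ are Borel on $Y$.

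These two functions determine $e\circ f_0+e\circ f_1$. Together with the values of $e$ on a fixed set containing one tree of each rank, they therefore determine $e$ and $e'$. Finally, $\tau$ is determined by $e$, $e'$, and the preimages under $h_e$ and $h_{e'}$ of countable bases, which are Borel sets in the product topologies. So there are at most $2^{\aleph_0}\cdot2^{\aleph_1}=2^{\aleph_1}$ possibilities for $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A monoid with more than $2^{\aleph_0}$ elements has no Polish topology. The values $n\geq1$, $\aleph_0$, and $2^{\aleph_0}$ are given by Proposition~\ref{prop-upsets}, where $Q$ is a chain with $n-1$ elements, the chain $\N$, and an infinite antichain, respectively. The values $\aleph_1$ and $2^{\aleph_1}$ are given by Theorem~\ref{thm-chain} and Proposition~\ref{prop-covers}. A semigroup with exactly $2^{2^{\aleph_0}}$ Polish semigroup topologies is given in \cite[Proposition 6.1]{BE}, and Theorem~\ref{thm-transfer} turns it into a monoid.
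\end{proof}

\section{A model with no other values}\label{section-forcing}

In this section, we prove Theorem~\ref{thm-forcing}. The only property of $\PT(S)$ that we use is that it can be regarded as a family of sets of reals which is definable from a real. The underlying principle is that a small definable family in a homogeneous extension cannot depend on much of the generic. For countable ordinal definable sets, results of this kind were proved by Kanovei~\cite{Kanovei} and by Kanovei and Lyubetsky~\cite{KL}.

We refer to \cite[Chapters VII and VIII]{Kunen} for standard facts about forcing. The poset $\Fn(I,J,\lambda)$ consists of the partial functions from $I$ to $J$ of size less than $\lambda$. If $G$ is generic for it and $B\subseteq I$, then $G\res B$ is the set of conditions in $G$ with domain contained in $B$. By a \textit{real} we mean a subset of $\N$.

\begin{lem}\label{lem-move}
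Let $W\subseteq M$ be transitive models of ZFC. In $W$, let $\mathbb{P}=\Fn(I,J,\lambda)$ where $\omega\leq\lambda\leq|I|$, and let $B\subseteq I$ satisfy $|B|<|I|$. Let $G$ be $\mathbb{P}$-generic over $M$, let $Z\in M$, and write $\mathcal{P}_C$ for the set of subsets of $Z$ in $M[G\res C]$.
\begin{enumerate}[\rm (i)]
\item If a statement with parameters in $M$ holds of $\mathcal{P}_B$ in $M[G]$, then it holds of $\mathcal{P}_{B'}$ for some $B'\subseteq I\setminus B$ in $W$.
\item If $\F\subseteq\mathcal{P}_B$ is definable in $M[G]$ from parameters in $M$, then $\F\in M$, and $\F$ is definable in $M$ from the same parameters and $\mathbb{P}$.
\end{enumerate}
\end{lem}
\begin{proof}
Every permutation $\pi\in W$ of $I$ induces an automorphism of $\mathbb{P}$, which carries the natural name for $\mathcal{P}_B$ to that for $\mathcal{P}_{\pi B}$. Given conditions $p$ and $q$, we can choose $\pi$ so that $\pi(B\cup\dom p)$ is disjoint from $B\cup\dom q$, and then $\pi p$ is compatible with $q$. In particular, $\mathbb{P}$ is weakly homogeneous.

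For (i), let $p\in G$ force the statement. By the previous paragraph and genericity, $\pi p\in G$ for some $\pi$ with $\pi B\cap B=\varnothing$. We take $B'=\pi B$.

For (ii), part (i) shows that $\F\subseteq\mathcal{P}_B\cap\mathcal{P}_{B'}$ for some $B'$ disjoint from $B$. This intersection is contained in $M$, since $G\res B$ and $G\res B'$ are mutually generic. By weak homogeneity, $\F$ consists of those subsets of $Z$ in $M$ that the empty condition forces to be in $\F$.
\end{proof}

\begin{lem}\label{lem-cohen}
Suppose that $V$ satisfies GCH, that $\kappa$ is an uncountable regular cardinal, and that $G$ is $\Fn(\kappa,2,\omega)$-generic over $V$. In $V[G]$, let $\F$ be a family of sets of reals that is definable from a real and parameters in $V$. If $|\F|<\kappa$, then $|\F|\leq\aleph_2$.
\end{lem}
\begin{proof}
The real parameter is added by countably many coordinates. Absorbing these into $V$ preserves GCH and all cardinals, and so we may assume that every parameter is in $V$. For $C\subseteq\kappa$ in $V$, let $\R_C$ be the set of reals of $V[G\res C]$. We say that a set of reals \textit{separates} $\F$ if distinct members of $\F$ have distinct intersections with it.

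Some set $Z$ of fewer than $\kappa$ reals separates $\F$. By the countable chain condition, there is $B\in V$ with $|B|<\kappa$ such that $V[G\res B]$ contains $Z$ and $A\cap Z$ for every $A\in\F$. Hence every $A\in\F$ is definable from parameters in $V[G\res B]$. Also $\R_B$ separates $\F$, and so $\R_{\kappa\setminus B}$ separates $\F$ by Lemma~\ref{lem-move}(i).

Fix a countably infinite $C\subseteq\kappa\setminus B$ in $V$. We claim that $\R_C$ separates $\F$. If $A,A'\in\F$ are distinct, then they differ on $\R_{C'}$ for some countably infinite $C'\subseteq\kappa\setminus B$ in $V$. This is a statement about $\R_{C'}$ and parameters in $V[G\res B]$. The natural name for $\R_{C'}$ is invariant under the automorphisms of $\Fn(\kappa\setminus B,2,\omega)$ that flip finitely many bits. So the statement is forced over $V[G\res B]$ by the empty condition. Applying a permutation of $\kappa\setminus B$ in $V$ that maps $C'$ onto $C$, we see that $A$ and $A'$ differ on $\R_C$, as claimed.

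Put $M=V[G\res C]$. The family $\F'=\set{A\cap\R_C}{A\in\F}$ is definable from parameters in $M$. Each of its members is a subset of $\R_C$ definable from parameters in $M[G\res B]$, and hence belongs to $M[G\res B]$ by weak homogeneity. By Lemma~\ref{lem-move}(ii), with $I=\kappa\setminus C$, we have $\F'\in M$. Since $M$ satisfies GCH, $|\F|=|\F'|\leq\aleph_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-forcing}]
In the ground model $V$, let
\[
\mathbb{P}_0=\Fn(\kappa,2,\omega),\qquad\mathbb{P}_1=\Fn(\mu,\omega_2,\omega_1),\qquad\mathbb{P}_2=\Fn(\theta,\kappa^+,\kappa).
\]
Let $G=G_0\times G_1\times G_2$ be generic for their product. In this proof, $\aleph_2$, $\aleph_3$, $\kappa^+$, $\kappa^{++}$, and the numbers of nice names are computed in $V$.

Consider the three factors in reverse order. The poset $\mathbb{P}_2$ adds no sequences of ground model elements of length less than $\kappa$, has the $\kappa^{++}$-chain condition, and collapses $\kappa^+$ to $\kappa$. In $V[G_2]$, the poset $\mathbb{P}_1$ is countably closed, has the $\aleph_3$-chain condition, and collapses $\aleph_2$ to $\aleph_1$. Lastly, $\mathbb{P}_0$ has the countable chain condition. So no other cardinals are collapsed, and the product has the $\kappa^{++}$-chain condition.

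It also follows that every real has a nice $\mathbb{P}_0$-name in $V$, and that every subset of $\omega_1$ has a nice $\mathbb{P}_0\times\mathbb{P}_1$-name in $V$. There are $\kappa^{\aleph_0}=\kappa$ names of the first kind, $\mu^{\aleph_2}=\mu$ of the second, and $\theta^{\kappa^+}=\theta$ nice names for subsets of $\kappa$. The three generics provide the matching lower bounds. Hence $2^{\aleph_0}=\kappa$, $2^{\aleph_1}=\mu$, and $2^\kappa=\theta$ in $V[G]$.

In $V[G]$, let $S$ be a semigroup with $\PT(S)\neq\varnothing$. Up to isomorphism, $S$ is a Borel set of reals with a Borel multiplication, and so it is coded by a real. A metrizable topology on $S$ is determined by the set of sequences $(s,s_0,s_1,\ldots)$ such that $s_n\to s$, and each such sequence is coded by a real. Thus $|\PT(S)|=|\F|$ for a family $\F$ of sets of reals that is definable from a real. Certainly $|\F|\leq\theta$. We show in turn that each of the three gaps is empty. Note that $V[G_0]$ contains all of the reals, together with a bijection between them and $\kappa$.

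Suppose that $|\F|<\theta$. Then an enumeration of $\F$ is coded by a subset of $|\F|\times\kappa$, which has a nice name in $V$ of size less than $\theta$. So $\F\subseteq V[G_0][G_1][G_2\res B]$ for some $B\in V$ of size less than $\theta$. By Lemma~\ref{lem-move}(ii), $\F$ belongs to $V[G_0][G_1]$, and it is definable there from a real and parameters in $V$. There are only $\mu^\kappa=\mu$ nice $\mathbb{P}_0\times\mathbb{P}_1$-names for subsets of $\kappa$, and so $|\F|\leq\mu$.

Suppose that $|\F|<\mu$. Since $\mu$ is a cardinal in $V[G]$, this also holds in $V[G_0][G_1]$. The same argument, with $\mathbb{P}_1$ in place of $\mathbb{P}_2$, shows that $\F$ belongs to $V[G_0]$ and is definable there from a real and parameters in $V$. There are only $\kappa^+$ nice $\mathbb{P}_0$-names for subsets of $\kappa$. As $\kappa^+$ is collapsed, $|\F|\leq\kappa$ in $V[G]$.

Finally, suppose that $|\F|<\kappa$. Then this also holds in $V[G_0]$, where $|\F|\leq\aleph_2$ by Lemma~\ref{lem-cohen}. As $\aleph_2$ is collapsed, $|\F|\leq\aleph_1$ in $V[G]$.
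\end{proof}

Theorem~\ref{thm-forcing} shows that ZFC cannot prove the existence of a further value. We do not know whether it can refute it.

\begin{question}
Is it consistent that $|\PT(S)|$ is not one of the cardinals in Theorem~\ref{thm-main} for some semigroup $S$? In particular, is $|\PT(S)|=\aleph_2<2^{\aleph_0}$ consistent?
\end{question}

\end{document}
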